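\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}{\sc Remark}

\def\bbR{{\mathbb R}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\diag{\operatorname{diag}}
\def\bn{{\mathbf n}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\Si{{\Sigma_{\rm i}}}
\def\Sw{{\Sigma_{\rm w}}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title[Vortex sheets at the sharp Sobolev threshold]
{The sharp Sobolev threshold for vortex sheets with surface tension
in the Euler equations with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Cauchy problem for a vortex sheet with surface tension was solved for
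irrotational flows by Ambrose \cite{Am} in 2D and by Ambrose \& Masmoudi
\cite{AmMa} in 3D. For 3D flows with vorticity, Cheng, Coutand \& Shkoller
\cite{CCS} constructed solutions with velocity in $H^3$ and interface in $H^4$,
and proved uniqueness for velocity in $H^{4.5}$ and interface in $H^{5.5}$.
Shatah \& Zeng \cite{SZ1,SZ2} developed a geometric theory in dimension $d$, with
velocity in $H^{3k/2}$ and interface in $H^{3k/2+1}$, where $k$ is an integer and
$3k/2>d/2+1$. In the same scale, and allowing a magnetic field, Liu \& Xin
\cite{LX} treated bounded 3D containers. They obtained existence for $k\ge2$, and
uniqueness and continuous dependence for $k\ge3$. The spacing $3/2$ is the cost of
one time derivative. To our knowledge there has been no Cauchy theory for
rotational vortex sheets between these exponents, or below $H^3$.

Without an interface, the Euler equations are well-posed in $H^s$ for $s>d/2+1$
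\cite{KP} and ill-posed at the endpoint \cite{BL,EJ,JK}. For a single fluid with
a free surface, this range was reached by Alazard, Burq \& Zuily \cite{ABZ} with
surface tension but no vorticity, and by Ifrim, Pineau, Tataru \& Taylor
\cite{IPTT} with vorticity but no surface tension. With both present, there are
low-regularity a priori estimates of Disconzi, Kukavica \& Tuffaha \cite{DKT} and
breakdown criteria for $H^3$ solutions \cite{HLY,LY}. In this paper we show that
$d/2+1$ is the exact threshold for two fluids, in every dimension.

Let $\Omega\subset\bbR^d$ be a bounded domain. One fluid fills an open set
$\Omega^+(t)\Subset\Omega$ with boundary $\Gamma(t)$, and the other fills
$\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$. No topological assumption is
made on these sets. The equations are
\begin{subequations}\label{Euler}
\begin{alignat}{2}
\rho^\pm(u^\pm_t+u^\pm\cdot\nabla u^\pm)+\nabla p^\pm&=0
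  &&\qquad\text{in }\Omega^\pm(t)\,,\\
\div u^\pm&=0&&\qquad\text{in }\Omega^\pm(t)\,,\\
[p]&=\sigma\kappa&&\qquad\text{on }\Gamma(t)\,,\\
[u\cdot\bn]&=0&&\qquad\text{on }\Gamma(t)\,,\\
u^-\cdot\bn&=0&&\qquad\text{on }\partial\Omega\,,
\end{alignat}
\end{subequations}
and $\Gamma(t)$ has normal velocity $u^+\cdot\bn$. Here $\rho^\pm$ and $\sigma$
are positive constants, $[f]=f^+-f^-$, $\bn$ is the outward normal of
$\Omega^+(t)$ or $\Omega$, and $\kappa$ is the sum of the principal curvatures.

Let $\X^s$ be the set of states $(\Omega,\Gamma,u)$ for which $\partial\Omega$
and $\Gamma$ are embedded hypersurfaces of class $H^{s+1}$ and
$u^\pm\in H^s(\Omega^\pm)$ satisfy (\ref{Euler}b,d,e). States converge if the
hypersurfaces converge in $H^{s+1}$ as graphs over smooth hypersurfaces, and the
fields $u^\pm$ have extensions that converge in $H^s(\bbR^d)$. A solution is of
class $L^\infty\X^s$ if $\Gamma(t)$ is continuous in the $C^1$ topology and,
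locally in time, $\Gamma$, $u^\pm$ and $p^\pm$ are bounded in $H^{s+1}$, $H^s$
and $H^1$.

\begin{theorem}[Main result]\label{main}
Let $d\ge2$ and let $s>d/2+1$ be real.
\begin{itemize}
\item[(i)] Every state in $\X^s$ is the initial value of a maximal solution of
\eqref{Euler} in $C([0,T^*);\X^s)$. The pressures $p^\pm$ are bounded in
$H^{s-1/2}$, locally in time.
\item[(ii)] Any solution with the same data that is of class $L^\infty\X^r$ for
some $r>d/2+1$ agrees with this one on their common interval.
\item[(iii)] If $T<T^*$, all nearby states launch solutions on $[0,T]$, and these
depend continuously on the state in $C([0,T];\X^s)$.
\item[(iv)] If $T^*<\infty$ and $d/2+1<r\le s$, then at least one of the
following holds: $\Gamma(t)$ leaves every $H^{r+1}$-compact family of embedded
hypersurfaces of $\Omega$; $u\cdot\bn$ is unbounded in $H^{r-1/2}(\Gamma(t))$; or
$\int_0^{T^*}\|\nabla u^\pm\|_{L^\infty}dt=\infty$ in one of the phases.
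\end{itemize}
\end{theorem}

In 3D, existence, uniqueness and continuous dependence therefore all hold for
every $s>5/2$, and in particular in the class $H^3\times H^4$ of \cite{CCS}. By
(iv), $T^*$ does not depend on $s$. As in \cite{LX}, we require of the wall the
same regularity as of the interface. This is more than the $H^3$ stated in
\cite{CCS}, and we do not claim that it is optimal. The range of $s$ is optimal,
already near a spherical drop at rest.

\begin{theorem}[Sharpness]\label{sharp}
Let $d\ge2$ and $1<s\le d/2+1$. Let $B\Subset\Omega$ be a ball, and $B'$ the
concentric ball of half the radius. For each $\delta>0$ there is a
divergence-free $u_0\in C_c^\infty(B)$ with $\|u_0\|_{H^s}\le\delta$ and the
following property. No solution on $[0,\delta]$ that starts from $\Omega^+(0)=B$,
$u(0)=u_0$ and obeys the energy inequality can satisfy
\[
B'\subset\Omega^+(t)\quad\text{and}\quad\|u(t)\|_{H^s(B')}\le1/\delta
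\qquad\text{for a.e. }t\in[0,\delta]\,.
\]
\end{theorem}

Theorem \ref{main} rests on two estimates whose constants depend only on the
$\X^r$ norm, for any $r>d/2+1$. One bounds differences of solutions in the energy
norm. The other bounds the $\X^{3k/2}$ norm linearly, for large $k$, and is
obtained from time derivatives as in \cite{CCS,CoSh}. The passage from such a
pair of estimates to all real exponents is nonlinear interpolation
\cite{Ta,ABITZ}, used as in \cite{IPTT}. Both estimates come from one linear
inequality, in which the Kelvin--Helmholtz term is removed by a correction of the
energy in each phase separately.

Section \ref{sec:not} introduces coordinates in which the constraints are linear,
and Section \ref{sec:ell} contains product and elliptic estimates. In Section
\ref{sec:reg} we solve a regularized problem, whose interface has finitely many
modes. Section \ref{sec:time} estimates time derivatives, and Section
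\ref{sec:energy} gives energy estimates independent of the regularization.
Section \ref{sec:uniq} treats differences of solutions. Theorem \ref{main} is
proved in Section \ref{sec:opt} and Theorem \ref{sharp} in Section
\ref{sec:sharp}.

\section{Notation}\label{sec:not}

\subsection{Charts}
A \emph{chart} consists of a closed smooth Riemannian manifold
$\Sigma=\Si\sqcup\Sw$ with volume $\mu$, and a smooth embedding of
$\Sigma\times[-\ell,\ell]$ in $\bbR^d$ under which Lebesgue measure is
$d\mu\,dy$. We identify $\Sigma$ with $\{y=0\}$. We require that
$\Sw=\partial\Omega_*$ and $\Si=\partial\Omega_*^+$, where
$\Omega_*^+\Subset\Omega_*$ and $y$ increases outward. Put
$\Omega_*^-=\Omega_*\setminus\overline{\Omega_*^+}$.

We write $\|\cdot\|_\tau$ for the norm of $H^\tau(\Omega_*^+\cup\Omega_*^-)$,
$|\cdot|_\tau$ for that of $H^\tau(\Sigma)$, and $\ip\cdot\cdot$ for the
$L^2(\Omega_*)$ product. Derivatives are taken in each phase separately. The
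function $1_+$ is the indicator of $\Omega_*^+$, $\rho=\rho^\pm$ in
$\Omega_*^\pm$, and $f^y=f\cdot\nabla y$ for a vector field $f$. The curl of a
vector field is the exterior derivative of the associated one-form.

Let $\Lambda=(1-\Delta_\Sigma)^{1/2}$, and fix
$\chi_0\in C_c^\infty(-\ell/2,\ell/2)$ with $\chi_0(0)=1$. Following Lannes
\cite{La}, we extend a function $h$ on $\Sigma$ by
\[
\varphi=Eh=\chi_0(y\Lambda)h\,,\qquad
\|Eh\|_\tau\le C|h|_{\tau-1/2}\quad(\tau\ge0)\,.
\]
Choose $\delta_0>0$, depending only on $\Sigma,\ell,\chi_0$, so that
$|h|_{d/2+2}\le\delta_0$ implies $|\varphi|\le\ell/4$ and
$|\partial_y\varphi|\le1/2$. Such $h$ are called \emph{admissible}.

For each state in $\X^s$ there is a chart in which $\Gamma\cup\partial\Omega$ is
the graph of a function $h$ with $|h|_{d/2+2}\le\delta_0/4$. Indeed, write
$\Gamma\cup\partial\Omega$ as a $C^0$-small graph in the flow box of a smooth
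transversal field over a nearby smooth hypersurface. Reparametrize the fibres so
that the volume is $d\mu\,dy$. Then subtract from $y$ a smooth approximation of
the graph function. The last step changes neither the form of the volume nor
$\delta_0$.

Let $\nu\in C_c^\infty(\bbR^d;\bbR^d)$ equal $\partial_y$ for $|y|\le7\ell/8$,
where it is divergence-free, and let $\Xi(x,\cdot)$ be its flow. For admissible
$h$, the map $\Phi(x)=\Xi(x,\varphi(x))$ is a diffeomorphism that takes $\Sigma$
to the graph of $h$. With $\Xi_x$ evaluated at $(x,\varphi(x))$,
\[
\nabla\Phi=\Xi_x(I+\nu\otimes\nabla\varphi)\,,\qquad
J=\det\nabla\Phi=1+\nu\cdot\nabla\varphi\,.
\]
We set $q=p\circ\Phi$ and
\[
v=\Xi_x^{-1}\,u\circ\Phi\,,\quad w=J(\nabla\Phi)^{-1}u\circ\Phi\,,\quad
A=JI-\nu\otimes\nabla\varphi\,,\quad G=J^{-1}\nabla\Phi^T\nabla\Phi\,.
\]
Thus $w$ is the Piola transform of $u$, and
\begin{equation}\label{beta}
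w=Av=v+\beta(v)\nabla\varphi\,,\qquad\beta(v)=v\otimes\nu-\nu\otimes v\,.
\end{equation}

\subsection{Function spaces}
Conditions (\ref{Euler}b,d,e) say that $w$ lies in the fixed space $\W$ of $L^2$
fields that are divergence-free in all of $\Omega_*$ and tangent to
$\partial\Omega_*$. The orthogonal projection $\mathbb P$ onto $\W$ is bounded in
each norm $\|\cdot\|_\tau$, by regularity for the transmission problem. The trace
$\gamma w=w^y|_\Sigma$ vanishes on $\Sw$ and satisfies
\[
|\gamma w|_{\tau-1/2}\le C\|w\|_\tau\qquad(w\in\W,\ \tau\ge0)\,.
\]
Solving Neumann problems in $\Omega_*^\pm$ gives a right inverse
$\mathcal T:\gamma\W\to\W$ with
$\|\mathcal T\vartheta\|_\tau\le C|\vartheta|_{\tau-1/2}$.

A state is now a pair $U=(h,w)$ in the linear space
\[
X^\tau=H^{\tau+1}(\Sigma)\times(\W\cap H^\tau)\,,\qquad
\|U\|_\tau=|h|_{\tau+1}+\|w\|_\tau\,.
\]
Since $\Phi\in H^{s+3/2}$, continuity of composition and inversion \cite{IKT}
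shows that convergence in $X^s$ is convergence in $\X^s$. We let $\K_{r,M}$ be
the set of $U$ with $h$ admissible and $\|U\|_r\le M$.

For $1\le n\le\infty$, let $P_n$ be the spectral projection of $\Lambda$ on
$[1,n]$, and put $\W_n=\{w\in\W:P_n\gamma w=\gamma w\}$. The orthogonal
complement of $\W_n$ consists of the piecewise gradients $\nabla q$ with
$P_n[q]=0$ on $\Si$. To see this, note that such a field is orthogonal to
$\ker\gamma$, hence a gradient. Its jump annihilates $\gamma\W_n$, so $P_n[q]$ is
the jump of a locally constant function, which we subtract from $q$.

Define $S_j(h,w)=(P_{2^j}h,\mathbb P\tilde w)$, where $\tilde w^\pm$ is obtained
by extending $w^\pm$ to $\bbR^d$ with Stein's operator and truncating at
frequency $2^j$. The $S_j$ are uniformly bounded on $X^\tau$ and converge
strongly to the identity. For $0<s<N$, Littlewood--Paley theory gives
\begin{align}
\sum_j\big(2^{js}\|U-S_jU\|_0+2^{j(s-N)}\|S_jU\|_N\big)^2&\le C\|U\|_s^2\,,
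\label{LP1}\\
\Big\|\sum_jV_j\Big\|_s^2\le C\sum_j\big(2^{js}\|V_j\|_0&
+2^{j(s-N)}\|V_j\|_N\big)^2\,.\label{LP2}
\end{align}

\section{Product and elliptic estimates}\label{sec:ell}

Fix $r>d/2+1$ and an even integer $k$ such that $N=3k/2\ge r+1$. Put
$\theta=N-r$. Until Section \ref{sec:opt}, constants may depend on $r$, $k$, $M$,
the chart, $\rho^\pm$ and $\sigma$. They never depend on $n$ or on the parameter
$\lambda\ge1$ below.

\subsection{Orders}
For $a\le N-1$ put $m=r-1-a$, $m_\pm=\max(\pm m,0)$, and
\[
\|f\|_{(a)}=\lambda^{-m_-}\|f\|_{m_+}+\lambda^{-\theta}\|f\|_{N-1-a}\,.
\]
We say that $f$ has \emph{order} $a$ if $\|f\|_{(a)}\le C$. Later $\lambda^\theta$
will be $1+\|U\|_N$, so that $\nabla w$ has order $0$. A function of order $N-1$
has $L^2$ norm at most $C\lambda^\theta$.

\begin{lemma}\label{orders}
The following hold whenever the orders involved are at most $N-1$.
\begin{itemize}
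\item[(a)] If $f$ has order $a$, it has every larger order, and $\nabla f$ has
order $a+1$.
\item[(b)] $\|fg\|_{(a'')}\le C\|f\|_{(a)}\|g\|_{(a')}$, where
$a''=\max(a,a',a+a')$.
\item[(c)] If $0\le\delta\le1$ and $0\le\tau\le N-1-a-\delta$, then
$\|f\|_\tau\le C\lambda^{\theta-\delta}\|f\|_{(a)}$.
\item[(d)] If $f$ has order $-3/2$ and $\eta>0$, then $f=f^*+f'$ with
$\|f'\|_{(-1)}\le\eta$ and $\|f^*\|_{C^j}\le C_{\eta,j}$ for all $j$.
\item[(e)] Let $0\le e\le3/2$, and let $\partial_t^iz$ have order $\frac32i-e$
for $0\le i\le j$. If $f$ is smooth, then $\partial_t^jf(x,z)$ has order
$\frac32j-e$. For $j\ge1$, $\partial_t^jf(x,z)-f_z\,\partial_t^jz$ has order
$\frac32j-2e$.
\end{itemize}
\end{lemma}

\begin{proof}
By extension we may work on $\bbR^d$. There $\|\cdot\|_{(a)}$ is equivalent,
uniformly in $\lambda$, to the Fourier norm with weight
\[
\varpi_m(\xi)=\xi^m(1+\xi/\lambda)^\theta(1+\lambda/\xi)^{-m_-}\,,
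\]
where $\xi\ge1$ is the inhomogeneous frequency. This weight is nondecreasing and
doubling. For $m'\ge m$, the quotient $\varpi_{m'}/\varpi_m$ is nondecreasing and
at least $\xi^{m'-m}$. This gives (a), and (d) follows by truncating at a large
fixed frequency. Part (c) follows from
$\varpi_m(\xi)\ge\lambda^{\delta-\theta}\xi^{m+\theta-\delta}$.

For (b), let $m_1,m_2,m$ correspond to $a,a',a''$. Then $m\le m_1,m_2$ and
$\epsilon=m_1+m_2-m-d/2>0$. It follows that $(m_1)_-+(m_2)_-\le m_-$, and hence
\[
\varpi_m(\xi)\,\xi_1^{d/2+\epsilon}\le\varpi_{m_1}(\xi_1)\,\varpi_{m_2}(\xi)
\qquad(1\le\xi_1\le\xi)\,.
\]
Indeed, this is immediate for $\xi=\xi_1$, and $\varpi_{m_2}/\varpi_m$ is
nondecreasing. With Bernstein's inequality, it bounds the products in which $f$
has the lower or a comparable dyadic frequency. The remaining products are
symmetric.

For $j=0$, (e) is Moser's inequality, since $r-1>d/2$. For $j\ge1$ use the chain
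rule and (b). The derivatives $\partial_t^iz$ with $i\ge1$ have nonnegative
orders, which add. So a term with $l$ such factors has order $\frac32j-le$.
\end{proof}

\subsection{The elliptic problem}

\begin{lemma}\label{ell}
Let $B$ be a symmetric matrix, smooth in each closed phase, with $c\le B\le1/c$.
Let $\tau\ge0$, $w\in\W_n$ and $Bw+\nabla q=F$. Then
\begin{equation}\label{neu}
\|w\|_\tau\le C_0\big(\|F\|_\tau+|\gamma w|_{\tau-1/2}\big)
+C_1\big(\|F\|_0+|\gamma w|_{-1/2}\big)\,.
\end{equation}
If also $P_n[q]=0$, then
\begin{equation}\label{tra}
\|w\|_\tau\le C_0\|F\|_\tau+C_1\|F\|_0\,.
\end{equation}
Here $C_0$ depends only on $c$, $\tau$ and the chart, while $C_1$ depends also on
finitely many derivatives of $B$.
\end{lemma}

\begin{proof}
We have $\div(B^{-1}(\nabla q-F))=0$. Estimate \eqref{neu} with $\gamma w=0$
concerns a conormal problem, and \eqref{tra} with $n=\infty$ a transmission
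problem. For integer $\tau$ both are classical: one differentiates tangentially
and reads off the normal derivatives from the equation. Derivatives of $B$ occur
only in lower-order terms, which are absorbed by interpolation. Interpolating the
solution operator between $\|\cdot\|_0$ and $\|\cdot\|_\tau+C_1\|\cdot\|_0$ gives
the other exponents. In the same way,
\begin{equation}\label{mult}
\|Bf\|_\tau\le C_0\|f\|_\tau+C_1\|f\|_0\,.
\end{equation}
Subtracting $\mathcal T\gamma w$ from $w$ now gives \eqref{neu} in general.

Let $n<\infty$, and let $\bar w$ solve the problem with $n=\infty$ and the same
$F$. Then $w$ is the $B$-orthogonal projection of $\bar w$ on $\W_n$. The
function $(1-P_n)\gamma\bar w$ has mean zero on each component of $\Sigma$, and
$\bar w-\mathcal T(1-P_n)\gamma\bar w\in\W_n$. Hence
$\|w-\bar w\|_0\le C_0n^{-\tau}|\gamma\bar w|_{\tau-1/2}$, and
\[
|\gamma w|_{\tau-1/2}\le n^\tau|P_n\gamma(w-\bar w)|_{-1/2}
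+|\gamma\bar w|_{\tau-1/2}\le C_0|\gamma\bar w|_{\tau-1/2}\,.
\]
Now apply \eqref{neu} to $w$ and \eqref{tra} to $\bar w$.
\end{proof}

To bring in the vorticity we combine \eqref{neu} with the Hodge decomposition in
each phase. For $\tau\ge1$, any field $\alpha$ can be written as
\begin{equation}\label{hodge}
\alpha=F-\nabla q\,,\qquad\|F\|_0\le\|\alpha\|_0\,,\qquad
\|F\|_\tau\le C\big(\|\curl\alpha\|_{\tau-1}+\|\alpha\|_0\big)\,.
\end{equation}

\begin{lemma}\label{proj}
Let $G$ be symmetric, uniformly positive and of order $-3/2$, and let
$-1\le a\le N-1$. If $w\in\W_n$ is smooth, $\rho Gw+\nabla q=F$ and $P_n[q]=0$,
then $\|w\|_{(a)}\le C\|F\|_{(a)}$.
\end{lemma}

\begin{proof}
Testing with $w$ gives $\|w\|_0\le C\|F\|_0$. Split $G=G^*+G'$ by Lemma
\ref{orders}(d), and apply \eqref{tra} to $\rho G^*w+\nabla q=F-\rho G'w$ with
$\tau=m_+$ and $\tau=N-1-a$. By Lemma \ref{orders}(b),
\[
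\|w\|_{(a)}\le C\|F\|_{(a)}+C\eta\|w\|_{(a)}+C_\eta\lambda^{-m_-}\|F\|_0\,,
\]
where $C$ is independent of $\eta$. Take $\eta$ small.
\end{proof}

\section{The regularized $n$-problem}\label{sec:reg}

\subsection{The equations in a chart}
The material derivative becomes
\[
D=\partial_t+b\cdot\nabla\,,\qquad b=J^{-1}(w-\varphi_t\nu)\,.
\]
The motion of the interface and the immobility of the wall read $h_t=\gamma w$.
So $b$ is tangent to $\Sigma$. Since $b-v$ is parallel to $\nu$,
\begin{equation}\label{btan}
b=v-v^y\nu\qquad\text{on }\Sigma\,.
\end{equation}

Let $\mathcal S(h)=\int_\Sigma\mathcal F(\cdot,h,\nabla h)\,d\mu$ be $\sigma$
times the area of the graph of $h$. The integrand is smooth, and its Hessian
$\mathcal F_{pp}$ in the gradient variable is positive definite. Because the
volume is $d\mu\,dy$, the first variation $\mathcal S'(h)$ is $\sigma$ times the
curvature of the graph. We extend it to $\Omega_*$ by
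$K=\chi_0(y)\mathcal S'(\varphi(\cdot,y))$. Then
\begin{equation}\label{K}
K=\div K^1+K^0=-\mathsf B:\nabla^2_\Sigma\varphi+K^2\,,
\end{equation}
where $K^0,K^1,K^2$ and $\mathsf B=\chi_0\mathcal F_{pp}$ are smooth functions of
$(x,\varphi,\nabla\varphi)$.

The \emph{$n$-problem} asks for $h=P_nh$ and $w=Av\in\W_n$ such that
\begin{subequations}\label{nprob}
\begin{alignat}{2}
Dv+\M\nabla q&=R&&\qquad\text{in }\Omega_*^\pm\,,\\
h_t&=\gamma w&&\qquad\text{on }\Sigma\,,\\
P_n[q]&=P_n\mathcal S'(h)&&\qquad\text{on }\Si\,.
\end{alignat}
\end{subequations}
Here $\M=(\rho GA)^{-1}$, and $R=-\Xi_x^{-1}(D\Xi_x)v$ is a smooth function of
$(x,\varphi,\nabla\varphi,\varphi_t,v)$. Equation (\ref{nprob}a) is exactly
(\ref{Euler}a), so the $\infty$-problem is \eqref{Euler}.

We need two other forms of (\ref{nprob}a). By \eqref{beta},
\begin{equation}\label{wform}
\rho Gw_t+\nabla q=\mathcal R(x,\varphi,\nabla\varphi,\nabla^2\varphi,
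\varphi_t,\nabla\varphi_t,w,\nabla w)
\end{equation}
with $\mathcal R$ smooth in each phase. Next, $Gw$ is the pull-back of $u$ as a
one-form. With $\omega=\curl(Gw)$ and
$\mathsf e=\frac12|u\circ\Phi|^2-(u\circ\Phi)\cdot\Phi_t$, Cartan's formula gives
\begin{equation}\label{form}
(Gw)_t+\iota_b\omega+\nabla(q/\rho+\mathsf e)=0\,,\qquad
\omega_t+\mathrm{Lie}_b\,\omega=0\,.
\end{equation}
As $b$ is tangent to $\Sigma$, for integer $\tau$ the second equation implies
\begin{equation}\label{vort}
\frac d{dt}\|\omega\|_{\tau-1}\le C\big(\|\nabla b\|_{L^\infty}
\|\omega\|_{\tau-1}+\|\omega\|_{L^\infty}\|b\|_\tau\big)\,.
\end{equation}

\subsection{Existence of solutions for the $n$-problem}

\begin{lemma}\label{galerkin}
Let $n<\infty$ and fix an integer $l>d/2+2$. For smooth data with $h_0=P_nh_0$,
$w_0\in\W_n$ and $|h_0|_{d/2+2}<\delta_0$, the $n$-problem has a smooth solution.
Its lifespan is bounded below in terms of $n$, $\|w_0\|_l$ and
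$\delta_0-|h_0|_{d/2+2}$.
\end{lemma}

\begin{proof}
Let $\tilde w\in C([0,T];\W_n\cap H^{l-1})$ with $\|\tilde w\|_l\le R_0$. Put
$h=h_0+\int_0^t\gamma\tilde w$, and form $G$, $b$, $\mathsf e$ from
$(h,\tilde w)$. For small $T$ the function $h$ is admissible. It lies in a
finite-dimensional space of smooth functions, so all spatial derivatives of $G$
are bounded independently of $R_0$.

Solve the second equation of \eqref{form} with $\omega(0)=\curl(G(0)w_0)$, and
put $\alpha=G(0)w_0-\int_0^t\iota_b\omega$. Since $\omega$ is closed,
$\curl\alpha=\omega$. Define $w(t)\in\W_n$ by
\begin{equation}\label{weak}
\ip{\rho Gw}{\zeta}=\ip{\rho\alpha}{\zeta}
-\int_0^t\!\!\int_\Si\big(\mathcal S'(h)+[\rho\mathsf e]\big)\gamma\zeta
\,d\mu\,dt'\qquad\text{for all }\zeta\in\W_n\,.
\end{equation}
Then $Gw-\alpha$ is a gradient, so $\curl(Gw)=\omega$. The trace $\gamma w$ lies
in a finite-dimensional space. Hence \eqref{neu} and \eqref{hodge} give
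$\|w\|_\tau\le C_n(\|\omega\|_{\tau-1}+\|w\|_0)$ for every $\tau\ge1$.

By \eqref{vort} and \eqref{weak}, the map $\tilde w\mapsto w$ preserves the bound
$R_0$ if $R_0$ is large and $T$ is then small. For two inputs, the differences of
$\omega$ in $H^{l-2}$, of $G$ in $C^l$ and of $w$ in $L^2$ are at most $C_nT$
times the difference of the inputs in $C([0,T];H^{l-1})$. The elliptic estimate
with $\tau=l-1$ then shows that the map is a contraction in that space.

Differentiating \eqref{weak} at the fixed point, and using the description of
$\W_n^\perp$, we obtain \eqref{form} and (\ref{nprob}c). For integers $\tau>l$,
\eqref{vort} gives $\|w(t)\|_\tau\le C_{n,\tau}(1+\int_0^t\|\tilde w\|_\tau)$. So
the iterates are bounded in every $H^\tau$ on the same interval. Smoothness in
time follows from \eqref{wform} and Lemma \ref{ell}.
\end{proof}

\section{Estimates for the time derivatives of velocity and pressure}
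\label{sec:time}

Consider a smooth solution of the $n$-problem, $1\le n\le\infty$, at a time when
$U\in\K_{r,M}$. Define $\lambda$ by
\[
\lambda^\theta=1+\|U\|_N\,.
\]
In this section and the next, $f_j$ denotes $\partial_t^jf$.

\begin{lemma}\label{tower}
For $0\le j\le k$ the orders are as follows:
\[
w_j,\ v_j,\ b_j,\ \varphi_{j+1}:\ \tfrac32j-1\,;\qquad
\nabla\varphi_j,\ A_j,\ G_j,\ \M_j:\ \tfrac32j-\tfrac32\,.
\]
For $0\le j\le k-1$, $K_j$ has order $\frac32j-\frac12$ and $\nabla q_j$ has
order $\frac32j+\frac12$. Moreover,
\begin{equation}\label{Fj}
\rho Gw_{j+1}+\nabla q_j=F_j\,,\qquad\text{where $F_j$ has order }\tfrac32j\,.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $\lambda$, $w$ has order $-1$ and $\varphi$ has order $-5/2$.
Suppose that $w_0,\dots,w_j$ have the stated orders. So do
$\varphi_{i+1}=E\gamma w_i$ for $i\le j$, since $E\gamma$ is bounded in every
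norm $\|\cdot\|_\tau$. Lemma \ref{orders}(e) with $z=(\varphi,\nabla\varphi)$ and
$e=3/2$ gives the orders of $A_j,G_j,\M_j$, and by \eqref{K} that of $K_j$. With
$z=(\varphi,\nabla\varphi,\varphi_t,w)$ and $e=1$, it gives the orders of $v_j$
and $b_j$.

Let $j\le k-1$. Differentiating \eqref{wform} gives \eqref{Fj} with
\[
F_j=\mathcal R_j-\sum_{i=1}^j\binom ji\rho\,G_iw_{j+1-i}\,.
\]
The first term has order $\frac32j$, by Lemma \ref{orders}(e) with $e=0$. The
others have order $\frac32(i-1)+\frac32(j+1-i)-1=\frac32j-1$. Now
\[
\rho Gw_{j+1}+\nabla(q_j-1_+K_j)=F_j-1_+\nabla K_j\,,\qquad
P_n[q_j-1_+K_j]=0\,,
\]
and $w_{j+1}\in\W_n$. By Lemma \ref{proj}, $w_{j+1}$ has order
$\frac32j+\frac12$, and then so does $\nabla q_j$.
\end{proof}

Since $r>d/2+1$, Sobolev's inequality gives in particular
\begin{equation}\label{low}
\|(\nabla v,\nabla b,\nabla^2\varphi,\nabla\varphi_t)\|_{L^\infty}
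+\|(v_t,w_t,\nabla q)\|_{r-3/2}+\|(v_t,\nabla q)\|_{L^{2d}}\le C\,.
\end{equation}
The $L^\infty$ bounds hold for every solution in $\K_{r,M}$, smooth or not.

\section{$n$-independent estimates}\label{sec:energy}

\subsection{The linearized problem}
We allow coefficients with the following properties.
\begin{itemize}
\item The fields $v$ and $b$ are bounded in $W^{1,\infty}(\Omega_*^\pm)$ and
satisfy \eqref{btan}, and $v_t$ is bounded in $L^{2d}$.
\item The matrix $G$ is symmetric, uniformly positive, and Lipschitz in $(t,x)$
in each phase.
\item The operator $\mathcal L$ is given by a symmetric form $\mathfrak a$ on
$H^1(\Sigma)$ with uniformly positive principal part. Its coefficients and their
time derivatives are bounded.
\end{itemize}
Write $D=\partial_t+b\cdot\nabla$ and $\beta=\beta(v)$. With $\psi=EH$, consider
\begin{equation}\label{lin}
\begin{gathered}
\rho G\,DY+\nabla Q=F\,,\qquad W=Y+\beta\nabla\psi\in\W_n\,,\\
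H_t=\gamma W\,,\qquad P_n[Q]=P_n\mathcal LH\ \text{ on }\Si\,.
\end{gathered}
\end{equation}

\begin{proposition}\label{linear}
Let $(H,Y,Q)$ solve \eqref{lin}, with $Y,Y_t,Q,H,H_t$ bounded in $H^2$, $L^2$,
$H^1$, $H^3$, $H^{3/2}$ respectively. Put $e=\|Y\|_0+|H|_1$. There is an
absolutely continuous function $\E(t)$ with
\[
C^{-1}e^2\le\E\le Ce^2\,,\qquad|\E'|\le Ce\,(e+\|F\|_0)\,,
\]
where $C$ depends only on the bounds for the coefficients.
\end{proposition}

\begin{proof}
We use repeatedly that $\|W\|_0+|H_t|_{-1/2}+\|\psi\|_{3/2}+\|\psi_t\|_0\le Ce$.

\emph{Step 1. The energy.} In each phase, let $\chi$ and $\phi$ be the functions
of mean zero on each component for which
\begin{equation}\label{chiphi}
\ip{G^{-1}\nabla\chi}{\nabla\eta}=\ip{\beta\nabla\psi}{\nabla\eta}\,,\qquad
\ip{G^{-1}\nabla\phi}{\nabla\eta}=\ip{Y}{\nabla\eta}
\end{equation}
for all $\eta\in H^1(\Omega_*^\pm)$. Then $\chi,\phi\in H^2$ and $\chi_t\in H^1$,
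with $\|\nabla\chi\|_0\le C|H|_{1/2}$ and $\|\nabla\phi\|_0\le Ce$. Define
\[
\E=\tfrac12\ip{\rho GY}{Y}+\ip{\rho Y}{\nabla\chi}
+\tfrac12\mathfrak a(H,H)+C_*|H|_0^2\,.
\]
Since $|H|_{1/2}^2\le|H|_0|H|_1$, this is comparable to $e^2$ for large $C_*$.

The field $\Theta=G^{-1}\nabla\chi-\beta\nabla\psi$ is divergence-free and
tangent to $\Sigma$. Hence $\zeta=Y+G^{-1}\nabla\chi=W+\Theta$ lies in $\W_n$,
and $\gamma\zeta=H_t$. Testing \eqref{lin} with $\zeta$ gives
\[
\ip{\rho G\,DY}{Y}+\ip{\rho DY}{\nabla\chi}+\mathfrak a(H,H_t)=\ip F\zeta\,.
\]
Because $b$ is Lipschitz and tangent to $\Sigma$, and
$|\int_\Sigma HH_t\,d\mu|\le Ce^2$, it follows that
\[
\E'=\ip{\rho Y}{\nabla D\chi}+O(e^2+e\|F\|_0)\,.
\]
It remains to show that $\ip Y{\nabla D\chi}=O(e^2)$ in each phase. From now on
we work in one phase.

\emph{Step 2. The equation for $D\chi$.} For $\eta\in H^2$ we have
$\ip{\Theta_t}{\nabla\eta}=0$ and $\ip\Theta{\nabla(b\cdot\nabla\eta)}=0$.
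Integrating the transport term by parts, we find
$|\ip{D\Theta}{\nabla\eta}|\le Ce\|\nabla\eta\|_0$. Also
\[
\|(D\beta)\nabla\psi\|_0\le\|D\beta\|_{L^{2d}}\|\nabla\psi\|_{L^{2d/(d-1)}}
\le C\|\psi\|_{3/2}\le Ce\,.
\]
Put $f=D\psi$, so that $\|f\|_0\le Ce$. Then
$D\Theta=G^{-1}\nabla D\chi-\beta\nabla f+O_{L^2}(e)$. Taking $\eta=\phi$ and
using \eqref{chiphi},
\[
\ip Y{\nabla D\chi}=\ip{G^{-1}\nabla D\chi}{\nabla\phi}
=\ip{\beta\nabla f}{\nabla\phi}+O(e^2)\,.
\]

\emph{Step 3. The Kelvin--Helmholtz term.} Since $\beta$ is antisymmetric,
$\div(\beta^T\nabla\phi)$ contains no second derivatives of $\phi$. On $\Sigma$,
\eqref{btan} gives $(\beta^T\nabla\phi)^y=b\cdot\nabla\phi$. Therefore
\[
\ip{\beta\nabla f}{\nabla\phi}=\oint f\,(b\cdot\nabla\phi)\,d\mu+O(e^2)\,,
\]
where $\oint$ is the integral over the boundary of the phase, with the sign of
the outward $y$-direction. On $\Sigma$ we also have
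$(\beta\nabla\psi)^y=-b\cdot\nabla H$, and so
\[
f=H_t+b\cdot\nabla H=Y^y=(G^{-1}\nabla\phi)^y\,.
\]
The divergence theorem now gives the Rellich-type identity
\[
\oint f\,(b\cdot\nabla\phi)\,d\mu=\int(b\cdot\nabla\phi)\div Y\,dx
+\int G^{-1}\nabla\phi\cdot\nabla(b\cdot\nabla\phi)\,dx\,.
\]
By antisymmetry again, $\div Y=-\div(\beta\nabla\psi)=O_{L^2}(e)$. The last
integral equals
$\frac12\int b\cdot\nabla(G^{-1}\nabla\phi\cdot\nabla\phi)\,dx+O(e^2)$, which is
$O(e^2)$ because $b$ is tangent to the boundary.
\end{proof}

\subsection{Estimates for the $k$-th time-differentiated $n$-problem}
We return to the setting of Section \ref{sec:time}.

\begin{lemma}\label{top}
The functions $H=h_k$ and $Y=w_k-\beta(v)\nabla\varphi_k$ solve \eqref{lin} with
$\mathcal L=\mathcal S''(h)$, for some $Q$ and $F$. Moreover,
$\|Y\|_0+|H|_1+\|F\|_0\le C\lambda^\theta$.
\end{lemma}

\begin{proof}
The bound for $Y$ and $H$ follows from Lemma \ref{tower}. Differentiating
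(\ref{nprob}a),
\[
Dv_k+\M\nabla q_k=R_k-\sum_{i=1}^k\binom ki
\big(b_i\cdot\nabla v_{k-i}+\M_i\nabla q_{k-i}\big)\,.
\]
The term $R_k$ has order $N-1$, by Lemma \ref{orders}(e) with $e=1$. So do the
products, whose orders are $(\frac32i-1)+\frac32(k-i)$ and
$\frac32(i-1)+\frac32(k-i)+\frac12$. By \eqref{beta},
\[
Y=Av_k+Z\,,\qquad Z=\sum_{i=1}^{k-1}\binom ki\beta(v_{k-i})\nabla\varphi_i\,.
\]
Here $Z$ has order $N-\frac52$ and $Z_t$ has order $N-1$. Since $DA$ is bounded,
we conclude that $\|\rho G\,DY+\nabla q_k\|_0\le C\lambda^\theta$.

Finally, apply Lemma \ref{orders}(e) with $e=3/2$ to $K^0$ and $K^1$ in
\eqref{K}. It shows that $K_k$ is its part linear in $\varphi_k$, whose trace is
$\mathcal S''(h)h_k$, plus a remainder $\tilde K$ of order $N-2$. Take
$Q=q_k-1_+\tilde K$.
\end{proof}

\subsection{Recovering the spatial derivatives}
Let $\mathsf w=|h|_{H^{N+1}(\Sw)}$, which is constant in time.

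\begin{lemma}\label{coer}
$\lambda^\theta\le C\big(1+\|w_k\|_0+|h_k|_1+\|\omega\|_{N-1}+\mathsf w\big)$.
\end{lemma}

\begin{proof}
Put $\tau_j=N-\frac32j$, $x_j=\|w_j\|_{\tau_j}$ and $y_j=|h_j|_{\tau_j+1}$. Split
$G=G^*+G'$ and $\mathsf B=\mathsf B^*+\mathsf B'$ by Lemma \ref{orders}(d). Call
a quantity \emph{negligible} if it is at most
$C\eta\lambda^\theta+C_\eta\lambda^{\theta-1/4}$, with $C$ independent of $\eta$.
By Lemmas \ref{orders} and \ref{tower}, the following are negligible:
\begin{equation}\label{neg}
\begin{aligned}
&\|G'w_j\|_{\tau_j}&&(j\le k)\,,\\
&\|F_j\|_{\tau_{j+1}}\,,\quad|\mathsf B':\nabla^2h_j|_{\tau_j-1}\,,\quad
C_\eta\big(\|w_j\|_0+|h_j|_0+|K_j|_0\big)&&(j\le k-1)\,.
\end{aligned}
\end{equation}
For the boundary norms we have used the trace theorem, for instance in the form
$|K_j|_0\le C\|K_j\|_{3/4}$.

\emph{The velocity.} For $1\le j\le k-1$, \eqref{Fj} reads
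$\rho G^*w_j+\nabla q_{j-1}=F_{j-1}-\rho G'w_j$, and $\gamma w_j=h_{j+1}$. For
$j=0$, apply \eqref{hodge} to $\rho Gw$ instead. Since
$\tau_j-\frac12=\tau_{j+1}+1$, estimate \eqref{neu} gives, up to negligible
terms,
\begin{equation}\label{xj}
x_0\le C(y_1+\|\omega\|_{N-1})\,,\qquad x_j\le Cy_{j+1}\quad(1\le j\le k-1)\,.
\end{equation}

\emph{The interface.} Let $j\le k-1$. By \eqref{Fj}, \eqref{mult} and
\eqref{neg}, $\|\nabla q_j\|_{\tau_{j+1}}\le Cx_{j+1}$ up to negligible terms.
(When $j+1=k$ one uses only that $G$ is bounded.) Subtract from $q_j$ its mean on
each component of $\Omega_*^\pm$. This changes $[q_j]$ by a locally constant
function, whose Sobolev norms all agree. So (\ref{nprob}c) yields
\[
|P_nK_j|_{H^{\tau_j-1}(\Si)}\le C\|\nabla q_j\|_{\tau_{j+1}}+C|K_j|_0\,.
\]
By \eqref{K},
\[
K_j+\mathsf B:\nabla_\Sigma^2\varphi_j=K^2_j-\sum_{i=1}^j\binom ji
\mathsf B_i:\nabla^2_\Sigma\varphi_{j-i}\,.
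\]
The right side has order $\frac32j-\frac32$, so its trace is negligible in
$H^{\tau_j-1}$. For $H=P_nH$, pairing $\mathsf B^*:\nabla^2H$ with
$\Lambda^{2\tau+2}H$ and using G\aa rding's inequality gives
\[
|H|_{\tau+2}\le C|P_n(\mathsf B^*:\nabla^2H)|_\tau+C_\eta|H|_0\,.
\]
We apply this on $\Si$ with $H=h_j$ and $\tau=\tau_j-1$. On $\Sw$ we have $h_j=0$
for $j\ge1$. Up to negligible terms, we obtain
\begin{equation}\label{yj}
y_j\le C(x_{j+1}+\mathsf w)\qquad(0\le j\le k-1)\,.
\end{equation}

Alternating \eqref{xj} and \eqref{yj} bounds $\lambda^\theta=1+x_0+y_0$ by
$C(1+x_k+y_k+\|\omega\|_{N-1}+\mathsf w)$ plus a negligible term. Choose $\eta$
small and use Young's inequality.
\end{proof}

\subsection{A linear inequality for the energy and the existence of smooth solutions}

\begin{proposition}\label{tame}
If a smooth solution of the $n$-problem, $1\le n\le\infty$, stays in $\K_{r,M}$
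on $[0,T]$, then
\[
1+\|U(t)\|_N\le Ce^{Ct}\big(1+\|U(0)\|_N\big)\qquad(0\le t\le T)\,.
\]
\end{proposition}

\begin{proof}
By \eqref{low}, Proposition \ref{linear} applies to the solution in Lemma
\ref{top}. Let $\E$ be its energy and put
$\E_N=1+\E+\|\omega\|_{N-1}^2+\mathsf w^2$. Note that $\|Y\|_0+|h_k|_1$ is
comparable to $\|w_k\|_0+|h_k|_1$. Lemmas \ref{top} and \ref{coer} show that
$\E_N$ is comparable to $\lambda^{2\theta}$. Lemma \ref{top} and \eqref{vort}
give $\E_N'\le C\lambda^{2\theta}\le C\E_N$.
\end{proof}

\begin{proposition}\label{smooth}
Smooth data with $|h_0|_{d/2+2}<\delta_0$ launch a smooth solution of the
$\infty$-problem. It can be continued as long as $\|U\|_r$ stays bounded and
$|h|_{d/2+2}\le\frac34\delta_0$.
\end{proposition}

\begin{proof}
The data $(P_nh_0,\ w_0-\mathcal T(1-P_n)\gamma w_0)$ converge to $U_0$ in every
$X^\tau$. Let $U^n$ be the solutions given by Lemma \ref{galerkin} for large $n$,
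and put $M=\|U_0\|_r+1$. While $U^n\in\K_{r,M}$ and $t\le1$, Proposition
\ref{tame} bounds $\|U^n\|_N$ and \eqref{low} bounds $\|U^n_t\|_0$. By
interpolation, $\|U^n(t)-U^n(0)\|_r\le Ct^{1-r/N}$.

Proposition \ref{tame} holds for all large even $k$, so $U^n$ can be continued
while it lies in the interior of $\K_{r,M}$. Hence it exists and stays in
$\K_{r,M}$ up to a time depending only on $\|U_0\|_N$ and
$\delta_0-|h_0|_{d/2+2}$. On that interval it is bounded in every $X^\tau$,
uniformly in $n$. By the Arzel\`a--Ascoli theorem a subsequence converges to a
smooth solution. The last assertion follows from this lower bound on the lifespan
and Proposition \ref{tame} with $n=\infty$.
\end{proof}

\section{Stability and uniqueness of solutions}\label{sec:uniq}

\begin{proposition}\label{stab}
Let $U^1,U^2$ solve the $\infty$-problem on $[0,T]$, with values in $\K_{r,M}$
and pressures in $L^\infty(0,T;H^1)$. Suppose that
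$\|\nabla q^1\|_{L^{2d}}\le M'$. Then, with $C$ depending also on $M'$,
\[
\|U^1(t)-U^2(t)\|_0\le Ce^{Ct}\|U^1(0)-U^2(0)\|_0\,.
\]
\end{proposition}

\begin{proof}
Put $H=h^1-h^2$, $\psi=EH$, $V=v^1-v^2$, $Q=q^1-q^2$ and $Y=A^2V$, where
superscripts label the solutions. By \eqref{beta},
\[
W=w^1-w^2=Y+\beta(v^1)\nabla\psi\,.
\]
So $e=\|Y\|_0+|H|_1$ is comparable to $\|U^1-U^2\|_0$, and $H_t=\gamma W$. Also
$[Q]=\mathcal LH$ with $\mathcal L=\int_0^1\mathcal S''(h^2+\tau H)\,d\tau$.
Subtracting the two equations (\ref{nprob}a),
\[
D^1V+\M^2\nabla Q=R^1-R^2-(b^1-b^2)\cdot\nabla v^2-(\M^1-\M^2)\nabla q^1\,.
\]
We have
\begin{gather*}
\|R^1-R^2\|_0+\|b^1-b^2\|_0\le C\big(\|V\|_0+\|\psi\|_1+\|\psi_t\|_0\big)\le Ce\,,\\
\|(\M^1-\M^2)\nabla q^1\|_0\le CM'\|\psi\|_{W^{1,2d/(d-1)}}\le Ce\,.
\end{gather*}
Multiply the equation by $\rho G^2A^2$ and note that $D^1A^2$ is bounded. This
gives \eqref{lin} with $(v,b,G)=(v^1,b^1,G^2)$ and $\|F\|_0\le Ce$. By
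(\ref{nprob}a), $v^1_t$ is bounded in $L^{2d}$ and $Y_t$ in $L^2$. The other
hypotheses of Proposition \ref{linear} hold because $r>d/2+1\ge2$. Gronwall's
inequality concludes the proof.
\end{proof}

By \eqref{low}, the hypothesis on $q^1$ is automatic for smooth solutions.

\section{Solutions of optimal regularity}\label{sec:opt}

We now prove Theorem \ref{main}. Fix $d/2+1<r<r'\le s$ and a chart. Let
$U_0\in X^s$ satisfy $\|U_0\|_{r'}\le R_0$ and $|h_0|_{d/2+2}\le\delta_0/2$. Let
$U^{(j)}$ be the smooth solution with data $S_jU_0$. These data also satisfy
$|h|_{d/2+2}\le\delta_0/2$, and $\|S_jU_0\|_r\le M-1$ for some $M=M(R_0)$.

\subsection{A common lifespan}
For $\tau\in\{r',s\}$ choose $N>\tau$ as in Section \ref{sec:ell}, and put
\[
c_j=2^{j\tau}\|U_0-S_jU_0\|_0+2^{j(\tau-N)}\big(1+\|S_jU_0\|_N\big)\,.
\]
By \eqref{LP1}, $\sum c_j^2\le C(1+\|U_0\|_\tau)^2$. Fix $j_1$, and consider a
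subinterval $[0,T]$ of $[0,1]$ on which $U^{(0)},\dots,U^{(j_1)}$ all exist and
satisfy
\begin{equation}\label{boot}
\|U^{(j)}\|_r\le M\,,\qquad|h^{(j)}|_{d/2+2}\le\tfrac34\delta_0\,.
\end{equation}
Propositions \ref{tame} and \ref{stab} give
\[
\|U^{(j)}\|_N\le C2^{j(N-\tau)}c_j\,,\qquad
\|U^{(j+1)}-U^{(j)}\|_0\le C2^{-j\tau}(c_j+c_{j+1})\,.
\]
By \eqref{LP2}, for $j\le j'\le j_1$,
\begin{equation}\label{tail}
\|U^{(j)}\|_\tau\le C(1+\|U_0\|_\tau)\,,\qquad
\|U^{(j')}-U^{(j)}\|_\tau^2\le C\sum_{i\ge j}c_i^2\,.
\end{equation}
Take $\tau=r'$. Since $\|U^{(j)}_t\|_0\le C$, interpolation gives
$\|U^{(j)}(t)-U^{(j)}(0)\|_r\le Ct^{1-r/r'}$, with $C$ independent of $j$ and
$j_1$. This improves \eqref{boot} for $t\le T(R_0)$. By continuity and
Proposition \ref{smooth}, all the $U^{(j)}$ exist and satisfy \eqref{boot} on
$[0,T(R_0)]$.

\subsection{Existence and uniqueness}
Take $\tau=s$ in \eqref{tail}. Then $U^{(j)}$ converges in $C([0,T(R_0)];X^s)$ to
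some $U$. By \eqref{low} with $s$ in place of $r$, the fields $\nabla q^{(j)}$
and $w^{(j)}_t$ are bounded in $H^{s-3/2}$. So $U$ is a solution, and $\nabla q$
is bounded in $H^{s-3/2}\subset L^{2d}$. We stress that the lifespan depends only
on the chart and on the $X^{r'}$ norm of the data.

Suppose that another solution, of class $L^\infty\X^r$, agrees with this one at a
time $t_0$. By interpolation both interfaces are continuous in $H^{d/2+2}$. So
for $t$ near $t_0$ both solutions lie in one set $\K_{r,M}$ of one chart.
Proposition \ref{stab}, with the constructed solution as $U^1$, shows that they
agree shortly after $t_0$. This proves (ii). Gluing local solutions gives (i).

\subsection{Continuous dependence}
Let $U_{0,i}\to U_0$ in $X^s$, with all the data as above. By \eqref{LP1}, the
tails $\sum_{l\ge j}c_l^2$ for these data tend to zero uniformly in $i$. By
\eqref{tail}, $U_i^{(j)}\to U_i$ in $C([0,T];X^s)$ as $j\to\infty$, uniformly in
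$i$. For fixed $j$, the solutions $U_i^{(j)}$ are bounded in $X^N$, and they
converge to $U^{(j)}$ in $C([0,T];X^0)$ by Proposition \ref{stab}. Hence they
converge in $C([0,T];X^s)$, and so $U_i\to U$ in that space. Covering a compact
piece of a trajectory by finitely many charts gives (iii).

\subsection{Continuation}
Suppose that $T^*<\infty$ and that, for some $r\in(d/2+1,s]$, none of the
alternatives in (iv) holds. The normal velocity is bounded, so $\Gamma(t)$ has a
Hausdorff limit as $t\to T^*$. By compactness it converges in $H^{r+1}$ to an
embedded hypersurface of $\Omega$. In a chart for this limit, on some interval
$[t_0,T^*)$, we have $|h|_{d/2+2}\le\delta_0/2$, and $|h|_{r+1}$ and
$|\gamma w|_{r-1/2}$ are bounded. Conservation of energy bounds $\|w\|_0$.

Now $G$ is bounded in $H^{r+1/2}$, so $G=G^*+G'$ with $G^*$ smooth and $\|G'\|_r$
small. From \eqref{neu} and \eqref{hodge},
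\[
\|b\|_r+\|w\|_r\le C(1+\|\omega\|_{r-1})\,,\qquad
\|b\|_{W^{1,\infty}}\le C(1+\|\nabla u\|_{L^\infty})\,.
\]
In each phase, extend $b$ and $\omega(t_0)$ to $\bbR^d$ by Stein's operator, and
solve the vorticity equation there. The solution extends $\omega$, because $b$ is
tangent to $\Sigma$, and it stays bounded in $L^\infty$. On $\bbR^d$, estimate
\eqref{vort} holds with $\tau=r$ by the Kato--Ponce commutator estimate
\cite{KP}. Gronwall's inequality then bounds $\|U\|_r$ on $[t_0,T^*)$. The
lifespan of an $X^s$ solution is bounded below in terms of this norm, so the
solution extends beyond $T^*$. This contradiction proves (iv). \qed

\begin{remark}
The same proof gives Theorem \ref{main} for a liquid drop in vacuum. One deletes
$\Omega^-$ and the wall and reads $[q]$ as $q^+$. The transmission problem in
Lemma \ref{ell} becomes a Dirichlet problem.
\end{remark}

\section{Ill-posedness at and below the threshold}\label{sec:sharp}

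\subsection{Norm inflation without an interface}
The mechanism in the next lemma, in which large Lagrangian deformation produces
norm inflation, is due to Bourgain \& Li \cite{BL}; see also \cite{EJ,JK}, and
\cite{Luo} for $s<5/2$ in 3D. The splitting of the Biot--Savart integral is in
the spirit of \cite{KS}. We include a proof in order to cover all $d$ and $s$ at
once.

\begin{lemma}\label{inflate}
Let $1<s\le d/2+1$ and $\delta>0$. There are $t_*\le\delta$ and a solution
$\bar u\in C^\infty([0,t_*];H^\infty(\bbR^d))$ of the Euler equations with
$\|\bar u(0)\|_{H^s}\le\delta$ and $\|\bar u(t_*)\|_{\dot H^s}>1/\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1. Large deformation.} Write $x=(x',z)$ and $\varrho=|x'|$. Consider
flows that commute with $O(d-1)$ acting on $x'$ and with $z\mapsto-z$. Their
vorticity is $\omega\,d\varrho\wedge dz$, with $\omega$ odd in $z$. If $X$ is the
flow map, then $\omega(t,X)=(\varrho(X)/\varrho)^{d-2}\omega_0$. When $\omega$
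vanishes near the origin, the Biot--Savart law gives
\[
\nabla u(t,0)=g(t)\,\mathsf D\,,\qquad
\mathsf D=\diag\big(\tfrac1{d-1},\dots,\tfrac1{d-1},-1\big)\,,\qquad
g=c_d\int\frac{\varrho z\,\omega}{|x|^{d+2}}\,dx\,,
\]
with $c_d>0$. Fix a nonzero smooth $\omega_*$ with this symmetry and with
$z\omega_*\ge0$, compactly supported in $\{1<|x|<2,\ \varrho z\ne0\}$. Put
\[
\omega_0(x)=\alpha\sum_{j=1}^m\omega_*(2^jx)\,,\qquad\alpha=m^{-2/3}\,.
\]
By \eqref{LP2} on $\bbR^d$, $\|u(0)\|_{H^{d/2+1}}\le Cm^{-1/6}$.

Fix a large $L$, and consider times up to which $X$ and $X^{-1}$ have Lipschitz
constants at most $L$. Then $X$ changes each of $\varrho$, $z$ and $|x|$ by a
factor in $[1/L,L]$. Hence $z\omega\ge0$ and
\[
|\curl u|+|x||\nabla\curl u|\le C_L\alpha\,,\qquad
c_L\alpha m\le g\le C_L\alpha m\,.
\]
Split the singular integral for $\nabla u(t,x)$ at radius $2|x|$. The inner part
is $O_L(\alpha)$, by the first bound. In the outer part we may replace $x$ by $0$
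in the kernel, with error $O_L(\alpha)$. By symmetry the result is $g_x\mathsf D$
with $0\le g_x\le g$. Thus, in the operator norm,
\[
\|\nabla u(t)\|_{L^\infty}\le g(t)+C_L\alpha\,.
\]
In particular the solution stays smooth. We have
\[
\nabla X(t,0)=\diag(\mu,\dots,\mu,\mu^{1-d})\,,\qquad
\mu^{d-1}=\exp\int_0^tg\,.
\]
So the larger of the two Lipschitz constants first equals $L$ at a time
$t_*\le C_Lm^{-1/3}$. At that time $L\le\mu^{d-1}\exp(C_L\alpha t_*)$. For large
$m$ we obtain $\mu^{d-1}\ge L/2$, $t_*\le\delta$ and $\|u(0)\|_{H^s}\le\delta/4$.

\emph{Step 2. A wave packet.} Given $\eta>0$, let $B_0$ be a ball about the
origin on which $\omega_0=0$ and $|\nabla X(t_*)-\nabla X(t_*,0)|\le\eta$. Take
$\chi\in C_c^\infty(B_0)$ with $\|\chi\|_{L^2}=\delta/2$, and put
\[
\bar u(0)=u(0)+(\partial_z,0,\dots,0,-\partial_1)
\big(\xi^{-s-1}\chi\cos\xi z\big)\,.
\]
For large $\xi$ we have $\|\bar u(0)\|_{H^s}\le\delta$. Since $s>1$, the
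perturbation tends to zero in $C^{1,\epsilon}\cap L^2$ for small $\epsilon>0$ as
$\xi\to\infty$. By the classical stability of smooth Euler flows in that space,
$\bar u$ exists and is smooth on $[0,t_*]$. Its flow map $\bar X$ at time $t_*$
converges to $X(t_*)$ in $C^1$.

The vorticity two-form is transported. So on $\bar X(B_0)$ its $(1,d)$ component
at time $t_*$ is
\[
\bar\omega=\mu^{d-2}\xi^{1-s}\big[(\chi\cos\xi z)\circ\bar X^{-1}+f\big]\,,
\qquad\|f\|_{L^2}\le C_L\eta\delta+o(1)\,.
\]
Translation by $\mathbf h=\pi\mu^{1-d}\xi^{-1}e_d$ changes the phase
$\xi z\circ\bar X^{-1}$ by $\pi+O_L(\eta)+o(1)$. Fix an integer $l\ge s-1$. For
small $\eta$ and large $\xi$, the $l$-th finite difference therefore satisfies
\[
c\,\delta\mu^{d-2}\xi^{1-s}\le\|\Delta_{\mathbf h}^l\bar\omega\|_{L^2}
\le C|\mathbf h|^{s-1}\|\bar u(t_*)\|_{\dot H^s}\,,
\]
with $c,C$ independent of $L$. Thus
$\|\bar u(t_*)\|_{\dot H^s}\ge c'\delta(L/2)^{s-1}$, which exceeds $1/\delta$ if
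$L$ was chosen large enough.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We use only the following properties of a solution. The velocity is
divergence-free in $\Omega$ and tangent to $\partial\Omega$, and
$|\Omega^+(t)|=|B|$. The Euler equations and the initial condition hold weakly
against divergence-free test fields supported in $B'$. The energy
$\frac12\int\rho|u|^2dx+\sigma\operatorname{Area}\Gamma(t)$ does not exceed its
initial value. By the isoperimetric inequality,
\begin{equation}\label{kin}
\int\rho|u(t)|^2dx\le\rho^+\int|u_0|^2dx\,.
\end{equation}

Center $B$ at the origin. Take $\bar u$ from Lemma \ref{inflate}, with $\delta$
replaced by $\delta/C$ for a large absolute constant $C$. Fix $l>d/2+2$. Given
$\eta>0$, choose a smooth, compactly supported, divergence-free $\zeta$ within
$\eta$ of $\bar u$ in $C^1([0,t_*];H^l)$. For small $\epsilon>0$ put
$\beta_0=\epsilon^{s-d/2-1}\ge1$ and
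\[
u_0(x)=\beta_0\epsilon\,\zeta(0,x/\epsilon)\,.
\]
This scaling preserves the $\dot H^s$ norm and multiplies the $L^2$ norm by
$\epsilon^s$. So for small $\eta$ and $\epsilon$ we have
$\|u_0\|_{H^s}\le\delta$, and $\zeta$ is supported in $B'/\epsilon$.

Suppose that each such $u_0$ launches a solution with the two properties in the
theorem. Define $\hat u$ by $u(t,x)=\beta_0\epsilon\,\hat u(\beta_0t,x/\epsilon)$
and extend it by zero. It is defined on $[0,t_*]$ and divergence-free in
$\bbR^d$. Use $\zeta$ as a test field and add \eqref{kin}. This gives the
relative energy inequality
\[
\frac1{2\rho^+}\int\rho|\hat u-\zeta|^2dx\le-\int_0^t\!\!\int(\hat u-\zeta)\cdot
\big(\zeta_t+\zeta\cdot\nabla\zeta+(\hat u-\zeta)\cdot\nabla\zeta\big)\,dx\,dt'\,.
\]
The field $\zeta_t+\zeta\cdot\nabla\zeta$ is a gradient up to an error $O(\eta)$
in $L^2$. By Gronwall's inequality, $\|\hat u(t)-\bar u(t)\|_{L^2}\le C\eta$ for
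a.e.\ $t\le t_*$, with $C$ independent of $\eta$ and $\epsilon$.

On the other hand, for a.e.\ $t$ the field $\hat u(t)$ agrees on $B'/\epsilon$
with a field of $\dot H^s(\bbR^d)$ norm at most $1/\delta$. Let $\eta$ and
$\epsilon$ tend to zero along a sequence. Lower semicontinuity gives
$\|\bar u(t)\|_{\dot H^s}\le1/\delta$ for a.e.\ $t$, and by continuity for
$t=t_*$. This contradicts Lemma \ref{inflate}. \qed

\end{document}
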